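\documentclass[leqno]{article}
\usepackage[margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\let\ge\geqslant
\let\le\leqslant
\let\eps\varepsilon
\newcommand\g{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fs{{\mathfrak s}}
\newcommand\ft{{\mathfrak t}}
\newcommand\sla{\mathfrak{sl}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\osp{\mathfrak{osp}}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Hom{Hom}
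\DeclareMathOperator\End{End}

\title{On half-abelian gradings in simple Lie algebras and superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper concerns abelian subspaces in the component $\g_1$ of a $\ZZ$-graded Lie algebra or superalgebra $\g$. Suppose that the grading is good for a nilpotent $e$, the Dynkin grading being the main example. Then such a subspace has dimension at most $\frac12\dim\g_1$, and the grading is called \emph{half-abelian} if this bound is attained.

Elashvili, Jibladze and Kac \cite{EJK}, motivated by free field realizations of W-algebras, found all half-abelian Dynkin gradings of complex simple Lie algebras. They treated types B, C, D by a calculation with partitions and the exceptional types by a computer search; type A was known from work of Shoji. Panyushev \cite{P} then considered the gradings defined by one simple root. He proved the same bound whenever $\g_1$ is not abelian, showed that a subspace attaining it has an abelian complement, and constructed abelian subspaces of the largest dimension in all these cases. Abelian subspaces of $\g_1$ have also been studied as infinitesimal variations of Hodge structure \cite{CKT,R}.

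W-algebras, however, are attached to all good gradings of all basic Lie superalgebras \cite{KRW}. We solve the problem in this whole range. The irreducible summands of $\g_1$ are the vertices of a weighted graph, which has a canonical subgraph, its \emph{core}. Each connected component of the core carries a self-dual irreducible representation $W$. Our main result is that
\begin{center}
\emph{a good grading is half-abelian if and only if each of these representations has even dimension.}
\end{center}
The proof uses no classification. In its general form (Theorem \ref{main}) the result needs no goodness assumption and also covers Kac--Moody algebras.

The remaining sections give explicit answers. For a simple Lie algebra the criterion becomes a short rule on the weighted diagram, valid for every $\ZZ$-grading, which replaces the computer search (Theorem \ref{rule}). We extend it to good gradings of all forms of simple Lie algebras over fields of characteristic zero, where the answer can be negative even in type A (Theorem \ref{fields}). For every good grading of a basic Lie superalgebra with nonzero odd part we find the exact largest dimension of an abelian subspace (Theorems \ref{osp} and \ref{excsuper}). Finally, in all types we determine the nilpotents having \emph{at least one} half-abelian good grading (Theorems \ref{best}, \ref{excbest} and \ref{excsuper}). Positive characteristic and non-split forms of superalgebras are not treated.

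\section{Recollections}

The ground field is $\CC$, except in Section \ref{secfields}. Let $\g$ be a simple Lie algebra or one of the superalgebras $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$; see \cite{K}. Its root spaces are one-dimensional and it has an even nondegenerate invariant form $\langle-,-\rangle$. By a grading we mean the eigenspace decomposition $\g=\bigoplus_{j\in\ZZ}\g_j$ for $\ad H$, with $H$ in a Cartan subalgebra. Passing from $\gl(m|n)$ to its simple subquotient changes only $\g_0$.

A grading is \emph{good} for an even element $e\in\g_2$ if $\ad e:\g_j\to\g_{j+2}$ is injective for $j\le-1$, or equivalently surjective for $j\ge-1$. The form $\langle e,[x,y]\rangle$ on $\g_{-1}$ is then nondegenerate. Applying an automorphism equal to $-1$ on the Cartan subalgebra, we get a functional on $\g_2$ whose composite with the bracket is a nondegenerate form on $\g_1$.

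An even element $e\in\g_2$ lies in an $\sla_2$-triple $(e,h,f)$ such that $H=h+p$, where $p$ is semisimple and commutes with the triple. Decompose $\g$ into irreducible $\sla_2$-modules on which $p$ is scalar. Say that a summand has \emph{type} $(j,c)$ if $j$ is its highest weight and $c\in\ZZ$ is the eigenvalue of $p$. Its highest vector has degree $j+c$, and the type $(j,-c)$ occurs too. Hence the grading is good if and only if
\begin{equation}\label{good}
|c|\le j\quad\text{for all summands}
\end{equation}
(cf.\ \cite{EK,BG}). Taking $j=0$ shows that $p$ is then central in the centralizer of the triple. The Dynkin grading is the case $p=0$.

\begin{definition}
Let $G$ be a connected reductive group, and $\fs$ the semisimple part of its Lie algebra. A \emph{bracket module} is a finite sum $V=\bigoplus_{i\in I}V_i$ of irreducible $G$-modules with pairwise disjoint sets of weights, together with an equivariant bilinear map $[-,-]$ from $V\times V$ to a $G$-module. We require $[y,x]=\pm[x,y]$ for $x\in V_i$, $y\in V_j$, with a sign depending only on $i,j$.

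A subspace $\fa$ is \emph{abelian} if $[\fa,\fa]=0$, and \emph{split} if it is the sum of the spaces $\fa_i=\fa\cap V_i$. The largest dimension of an abelian subspace is denoted by $a(V)$.
\end{definition}

For any grading, $\g_1$ is a bracket module over the group corresponding to the even part of $\g_0$. The same holds for a Kac--Moody algebra graded by nonnegative labels on its diagram, if the nodes labelled $0$ form a diagram of finite type.

\begin{proposition}[{cf.\ \cite[Proposition 2.1]{EJK}}]\label{split}
There is a split abelian subspace of dimension $a(V)$ spanned by weight vectors.
\end{proposition}
\begin{proof}
A maximal torus has a fixed point on the projective variety of abelian subspaces of this dimension. The fixed subspace is split because distinct $V_i$ have no common weight.
\end{proof}

In particular, for superalgebras the maximum is attained on a subspace compatible with the parity.

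\section{Reduction to the core}

We begin with two irreducible modules. The averaging in the next proof is familiar from operator scaling \cite{G}, and the algebra $A$ is a version of the adjoint algebra of a bilinear map. See \cite{BCGQS} for the general analogy between abelian subspaces and independent sets. For $V=V'=\g_1$ and $X=X'$, the inequality is Panyushev's \cite{P}.

\begin{lemma}\label{key}
Let $V,V'$ be irreducible $G$-modules with a nonzero equivariant bilinear map $[-,-]$ on $V\times V'$. If subspaces $X\subseteq V$ and $X'\subseteq V'$ satisfy $[X,X']=0$, then
$$
\frac{\dim X}{\dim V}+\frac{\dim X'}{\dim V'}\le1.
$$
In case of equality, $X$ and $X'$ are stable under every simple ideal of $\fs$ which acts nontrivially on the span $[V,V']$.
\end{lemma}
\begin{proof}
The dual of $[V,V']$ embeds as a submodule $\mathcal B\subseteq\Hom(V,V'^*)$. Choose Hermitian metrics invariant under a maximal compact subgroup, and let $B_1,\dots,B_r$ be an orthonormal basis of $\mathcal B$ for the Hilbert--Schmidt norm. By Schur's lemma, $\sum B_k^\dagger B_k$ and $\sum B_kB_k^\dagger$ are the scalars $r/\dim V$ and $r/\dim V'$. Let $P$ and $Q$ be the orthogonal projections onto $X$ and onto the annihilator of $X'$. Then $B_kP=QB_kP$, so
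$$
\sum_k\|QB_k-B_kP\|^2=\sum_k\bigl(\|QB_k\|^2-\|B_kP\|^2\bigr)=r\Bigl(1-\frac{\dim X'}{\dim V'}-\frac{\dim X}{\dim V}\Bigr).
$$
This proves the inequality. In case of equality, $(P,Q)$ lies in the algebra
$$
A=\{(u,v)\in\End V\times\End V'^*:\ vB=Bu\text{ for all }B\in\mathcal B\},
$$
on which $G$ acts by conjugation.

The elements of $\mathcal B$ have no common kernel and their images span $V'^*$, so $A$ acts faithfully on both $V$ and $V'^*$. The space $(\operatorname{rad}A)V$ is a proper $G$-submodule of $V$, hence $A$ is semisimple. The connected group $G$ fixes the central idempotents of $A$, hence $A$ is simple. Thus
$$
A=\End E,\qquad V=E\otimes M,\qquad V'^*=E\otimes M',\qquad\mathcal B\subseteq1\otimes\Hom(M,M').
$$
Derivations of $A$ are inner. Therefore $\fs$ acts on $V$ and $V'^*$ by $\rho\otimes1+1\otimes\sigma$ and $\rho\otimes1+1\otimes\sigma'$, for some representations $\rho,\sigma,\sigma'$.

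Let $\ft$ be a simple ideal with $\rho(\ft)\ne0$, and let $(x_l)$, $(x^l)$ be dual bases of $\ft$. If $\sigma(\ft)\ne0$, then $\sum\rho(x_l)\otimes\sigma(x^l)$ is a nonzero traceless $\fs$-endomorphism of the irreducible module $V$, which is impossible. So $\sigma(\ft)=0$, likewise $\sigma'(\ft)=0$, and $\ft$ acts trivially on $\mathcal B$. Consequently a simple ideal acting nontrivially on $\mathcal B$ commutes with $A$, and so with $P$ and $Q$.
\end{proof}

Now let $V$ be a bracket module. Its \emph{graph} has vertex set $I$ and an edge $ij$ whenever $[V_i,V_j]\ne0$; loops count as edges. Put $n_i=\dim V_i$. For $J\subseteq I$, let $V_J=\bigoplus_{i\in J}V_i$ and $n(J)=\dim V_J$, and let $N(J)$ be the set of neighbours of $J$. The set $J$ is \emph{independent} if $J\cap N(J)=\varnothing$. Put
$$
\kappa=\max\{n(J)-n(N(J)):\ J\text{ independent}\}.
$$
The empty set is allowed, so $\kappa\ge0$. The independent sets attaining this maximum are called \emph{critical}.

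\begin{definition}
Fix a critical set $J$ which is maximal under inclusion. The \emph{core} is the subgraph on $K=I\setminus(J\cup N(J))$.
\end{definition}

If $J'\subseteq K$ is independent, so is $J\cup J'$. Maximality of $J$ therefore gives
\begin{equation}\label{strict}
n(J')<n(N(J')\cap K)\quad\text{for every nonempty independent }J'\subseteq K.
\end{equation}
In particular no connected component of $K$ is bipartite.

This construction and the next lemma are a weighted form of the decomposition of Nemhauser--Trotter \cite{NT} and Larson \cite{L}. Call $y\in[-1,1]^I$ \emph{admissible} if $y_i+y_j\le0$ for every edge $ij$.

\begin{lemma}\label{lp}
If $y$ is admissible, then $\sum_{i\notin K}n_iy_i\le\kappa$ and $\sum_{i\in K}n_iy_i\le0$. The second inequality is strict unless $y$ vanishes on $K$.
\end{lemma}
\begin{proof}
For $B\subseteq N(J)$ we have $n(B)\le n(N(B)\cap J)$, since otherwise $J\setminus N(B)$ would give a difference larger than $\kappa$. Apply this to $B=\{j\in N(J):y_j>\tau\}$, whose neighbours satisfy $y_i<-\tau$, and integrate over $-1<\tau<1$. We get
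$$
\sum_{j\in N(J)}n_j(1+y_j)\le\sum_{i\in J}n_i(1-y_i),
$$
which is the first inequality. Next,
$$
\sum_{i\in K}n_iy_i=\int_0^1\bigl(n\{i\in K:y_i>\tau\}-n\{i\in K:y_i<-\tau\}\bigr)\,d\tau.
$$
The first set under the integral is independent, and its neighbours in $K$ lie in the second. By \eqref{strict}, the integrand is negative unless both sets are empty.
\end{proof}

The vector equal to $1$, $0$, $-1$ on $J$, $K$, $N(J)$ is admissible and has $\sum n_iy_i=\kappa$. So $K$ is the set of common zeros of all admissible vectors maximizing this sum. It is thus independent of the choice of $J$.

Let $C\subseteq I$ be connected and contain an edge. Write $\fs=\fk\oplus\fm$, where the ideal $\fk$ is the kernel of the action on $[V_C,V_C]$. For $i\in C$ we have
$$
V_i=W_i\otimes M_i,
$$
with $W_i$ irreducible over $\fk$ and $M_i$ irreducible over $\fm$. For an edge $ij$ of $C$ the bracket is a nonzero $\fk$-invariant map. Hence $W_j\cong W_i^*$, and the bracket is the tensor product of the pairing of $W_i$ with $W_j$ and a bilinear map on $M_i\times M_j$. We denote the common dimension of the $W_i$ by $d(C)$. If $C$ is not bipartite, all the $W_i$ are isomorphic to one self-dual module $W$.

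\begin{theorem}\label{main}
For every bracket module $V$ one has $a(V_{I\setminus K})=n(J)$ and
$$
a(V)=n(J)+a(V_K)\le\tfrac12(\dim V+\kappa).
$$
Equality holds if and only if $d(C)$ is even for every connected component $C$ of the core.
\end{theorem}
\begin{proof}
Let $\fa$ be a split abelian subspace, and put $y_i=2\dim\fa_i/n_i-1$. This vector is admissible by Lemma \ref{key}. Lemma \ref{lp} gives
$$
\dim(\fa\cap V_{I\setminus K})\le n(J),\qquad\dim(\fa\cap V_K)\le\tfrac12n(K).
$$
On the other hand, $V_J$ is abelian and commutes with $V_K$. Since $n(J)+\frac12n(K)=\frac12(\dim V+\kappa)$, the first assertion follows from Proposition \ref{split}.

Suppose that $d(C)$ is even. The invariant form on $W$ is symmetric or skew-symmetric, so it has an isotropic subspace $L$ of half dimension. Then $\bigoplus_{i\in C}L\otimes M_i$ is abelian of half dimension in $V_C$. Distinct components commute, so equality holds when all $d(C)$ are even.

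Conversely, let a split abelian $\fa$ attain the bound, and let $C$ be a component of $K$. By Lemma \ref{lp}, $\dim\fa_i=\frac12n_i$ for all $i\in C$. For an edge $ij$ of $C$, the inequality of Lemma \ref{key} shows that each of $\fa_i$, $\fa_j$ is the full centralizer of the other in $V_i$, respectively $V_j$. Hence all the $\fa_i$ with $i\in C$ have the same stabilizer in $\fs$.

Every simple ideal of $\fm$ acts nontrivially on $[V_i,V_j]$ for some edge of $C$. By the equality case of Lemma \ref{key}, it lies in this common stabilizer. Therefore
\begin{equation}\label{shape}
\fa_i=L_i\otimes M_i,\qquad L_i\subseteq W_i,\qquad L_j=L_i^\perp\text{ for every edge }ij\text{ of }C,
\end{equation}
and $d(C)=2\dim L_i$.
\end{proof}

\begin{corollary}\label{goodcor}
For a good grading one has $\kappa=0$. It is half-abelian if and only if $d(C)$ is even for every component $C$ of its core.
\end{corollary}
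\begin{proof}
The nondegenerate form on $\g_1$ embeds each $V_{J'}$ into the dual of $V_{N(J')}$.
\end{proof}

\section{Reading the diagram}

Let $\g$ be a simple Lie algebra with any $\ZZ$-grading, given by nonnegative labels on its Dynkin diagram. We use the following standard facts \cite{Ko}. The roots in a given nonzero class modulo the simple roots labelled $0$ span an irreducible $\g_0$-module. The bracket of two such modules is the module of the sum of the classes, if this sum is nonzero.

Thus $I$ is the set of nodes labelled $1$, and $V_i$ has lowest weight $\alpha_i$. Two distinct vertices are joined exactly when all nodes between them are labelled $0$. Call a connected component of the set of nodes labelled $0$ a \emph{zero component}. For a connected $C\subseteq I$, let $\Delta_C$ be the labelled diagram formed by $C$ and the adjacent zero components. The corresponding simple subalgebra has $V_C$ in degree $1$ and $[V_C,V_C]$ in degree $2$. There is a loop at $i$ exactly when $\alpha_i$ has coefficient at least $2$ in the highest root of $\Delta_{\{i\}}$.

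If $\Delta_C$ is of type A, then $C$ is a path without loops. Distinct components of a subgraph on a subset of $I$ have disjoint diagrams, and a connected Dynkin diagram does not contain two disjoint connected subdiagrams of types other than A. Hence \emph{the core is empty or connected}.

Call a labelled diagram \emph{minimal} if it is the weighted diagram of the minimal nilpotent orbit. Call it a \emph{star} if the neighbours of some long simple root are labelled $1$ and all other nodes are labelled $0$. In simply laced types all roots are long.

\begin{lemma}\label{diagram}
Let $C\subseteq I$ be connected and contain an edge, and let $d(C)$ be even.
\begin{itemize}
\item If $|C|\ge2$, then $\fk$ acts on $W_i$ as $\sla(W_i)$. If moreover $C$ is not bipartite, then $d(C)=2$ and $\Delta_C$ is a star.
\item If $|C|=1$ and $\Delta_C$ is not minimal, then $\Delta_C$ is a star or is of type $\mathrm C$ or $\mathrm D$, and $\fk$ acts on $W$ as the full symplectic or orthogonal algebra.
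\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\Delta_C$ is the whole diagram. Since $d(C)>1$, some simple ideal of $\fk$ acts nontrivially on one, hence on all, of the $W_i$. Its diagram $Z$ is a zero component adjacent to every node of $C$ and orthogonal to every root of degree $2$.

Let $|C|\ge2$. As the diagram is a tree, $Z$ is unique. Join any two nodes of $C$ by a path $\beta_0,\dots,\beta_{r+1}$; its interior is nonempty and lies in $Z$. The root $\gamma=\sum\beta_l$ has degree $2$. A node outside the path but adjacent to it is not orthogonal to $\gamma$, so $Z=\{\beta_1,\dots,\beta_r\}$. For $1\le l\le r$ the equation $\gamma(\beta_l^\vee)=0$ gives $\beta_{l\pm1}(\beta_l^\vee)=-1$. Hence $Z$ has type A$_r$, and each $W_i$ is its standard module or the dual one.

If $C$ is not bipartite, self-duality forces $r=1$. Then $C$ is the set of neighbours of $\beta=\beta_1$; there are at least two, and none is longer than $\beta$. A short root with this property must be $\eps_l-\eps_{l+1}$ in type C$_n$, with $2\le l\le n-2$. But then $2\eps_{l+1}$ has degree $2$ and is not orthogonal to $\beta$. So $\beta$ is long.

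Let $|C|=1$. The vertex has a loop, so the type is not A. In types B, C, D we have $\g_1=S_1\otimes S_0$, where $S_k$ are the eigenspaces of $H$ in the standard module, and $\g_2$ is the exterior or symmetric square of $S_1$. If $\dim\g_2=1$, the diagram is minimal. Otherwise $W=S_0$, on which $\fk$ acts as the full orthogonal or symplectic algebra. This excludes type B, where $\dim S_0$ is odd.

In an exceptional type, let $\gamma$ be the lowest root of $\g_2$. The nodes labelled $0$ together with $\gamma$ are the simple roots of the symmetric subalgebra $\bigoplus_j\g_{2j}$, and $Z$ is a component of its diagram not containing $\gamma$. This subalgebra is therefore semisimple but not simple. By the classification of involutions it is one of
$$
\mathrm A_1+\widetilde{\mathrm A}_1,\quad\mathrm A_1+\mathrm C_3,\quad\mathrm A_1+\mathrm A_5,\quad\mathrm A_1+\mathrm D_6,\quad\mathrm A_1+\mathrm E_7,
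$$
where the first summand belongs to a long root. If this root is $\gamma$, then $H=\gamma^\vee$ and the diagram is minimal. Otherwise the first summand is $Z$, the diagram is a star, and $W=\CC^2$.
\end{proof}

\begin{theorem}\label{rule}
For any $\ZZ$-grading of a simple Lie algebra, $a(\g_1)=\frac12(\dim\g_1+\kappa)$ if and only if one of the following holds:
\begin{itemize}
\item the core $K$ is empty;
\item $\Delta_K$ is minimal;
\item $\Delta_K$ is a star;
\item $\Delta_K$ is of type $\mathrm C$ or $\mathrm D$ and has a single label $1$.
\end{itemize}
In particular, a good grading is half-abelian exactly in these cases.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{main} and Lemma \ref{diagram}. For sufficiency we need an abelian subspace of at least half dimension in $V_K$. In the minimal case the bracket is a single alternating form, and we take a maximal isotropic subspace. In the last case we take $S_1\otimes L$, with $L$ maximal isotropic in $S_0$. For the star of a long root $\beta$ and a root $\gamma\ne\pm\beta$ of $\Delta_K$, the number $\gamma(\beta^\vee)$ lies in $\{0,\pm1\}$ and has the parity of the degree of $\gamma$. So $\beta^\vee$ has eigenvalues $\pm1$ on $V_K$ and kills $[V_K,V_K]$. Both its eigenspaces in $V_K$ are then abelian.
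\end{proof}

\begin{examples}
We number the nodes as in Bourbaki. For the orbit A$_2+{}$A$_1$ in E$_6$, the graph is a triangle on $\{1,2,6\}$ with weights $4,6,4$. It is its own core, and the grading is not half-abelian.

For the orbit A$_7$ in E$_8$, the graph is the path $1,4,6,7$ with weights $2,8,2,2$ and a loop at $4$. Here $J=\{7\}$ and $K=\{1,4\}$. The diagram $\Delta_K$ is the star of $\alpha_3$ in D$_5$, so the grading is half-abelian. Table 1 explains in this way all the strictly odd half-abelian orbits found by computer in \cite{EJK}.
\end{examples}

\section{Changing the field}\label{secfields}

Let $\g$ be an absolutely simple Lie algebra over a field $\Bbbk$ of characteristic zero, with a good grading. The preceding results hold over $\bar\Bbbk$ by the Lefschetz principle. The Galois group permutes the $V_i$ through automorphisms of the labelled diagram.

In this section, let $J$ be maximal among the \emph{Galois-stable} critical sets, and let $K=I\setminus(J\cup N(J))$. Such a $J$ exists because the empty set is critical. The spaces $V_J$, $V_K$, $V_{N(J)}$ are defined over $\Bbbk$. For inner forms, $K$ is the core.

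\begin{theorem}\label{fields}
The space $\g_1$ has an abelian $\Bbbk$-subspace of half dimension if and only if either $\dim[V_K,V_K]\le1$, or there is a $\Bbbk$-rational $z\in\g_0$ such that $(\ad z)^2=1$ on $V_K$ and $\ad z=0$ on $[V_K,V_K]$.
\end{theorem}
\begin{proof}
If the condition holds, take a maximal isotropic subspace of $V_K$, or the larger eigenspace of $z$, and add $V_J$.

Conversely, let $\fa$ be an abelian $\Bbbk$-subspace of half dimension. Over $\bar\Bbbk$, independent rescalings of the $V_i$ are induced by automorphisms of $\g$. The one-parameter group with weights $1,0,-1$ on $V_J,V_K,V_{N(J)}$ is defined over $\Bbbk$, hence so is the limit of $\fa$ under it. Since $a(V_{I\setminus K})=n(J)$ by the proof of Theorem \ref{main}, this limit meets $V_K$ in half dimension. So we may assume that $K\ne\varnothing$ and that $\fa$ is an abelian $\Bbbk$-subspace of half dimension in $V_K$.

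\emph{The graph on $K$.} Inequality \eqref{strict} holds for Galois-stable sets, and its non-strict form holds for all independent sets. Let $y$ be an admissible vector on $K$ with $\sum n_iy_i=0$. Its Galois average has Galois-stable level sets, so it vanishes by the proof of Lemma \ref{lp}. All the numbers $y_i+y_j$ on edges are nonpositive, and it follows that
\begin{equation}\label{tight}
y_i+y_j=0\quad\text{for every edge }ij\text{ of }K.
\end{equation}
The two sides of a bipartite component $C$ have equal weights. The vector equal to $1$ and $-1$ on them and to $0$ elsewhere has average zero, so some Galois element exchanges the sides. Then $\g$ is of type A, D or E$_6$, and $\Delta_C$ contains the middle of the diagram in type A, or the branch node otherwise. The diagram of a non-bipartite component would also have to contain a branch node. So $K=C$. If no component is bipartite, $K$ is connected as in the previous section. Thus $K$ is always connected.

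\emph{Suppose that $\fa$ is split over $\bar\Bbbk$.} Its vector $y$ is Galois-invariant, hence zero. The proof of Theorem \ref{main} then gives \eqref{shape}, with $d(K)$ even. Assume that $\dim[V_K,V_K]>1$. By Lemma \ref{diagram}, $\fk$ acts on $W_i$ as $\sla(W_i)$ if $K$ is bipartite. Otherwise it acts as the full symplectic or orthogonal algebra, and $L_i=L_i^\perp$. In both cases some $z\in\fk$ acts by $1$ on $L_i$ and by $-1$ on $W_i/L_i$. Then $\ad z$ is $1$ on $\fa$, $-1$ on $V_K/\fa$, and $0$ on $[V_K,V_K]$. These are linear equations for $z\in\g_0$ with coefficients in $\Bbbk$, so they have a solution over $\Bbbk$. Any solution satisfies $(\ad z)^2=1$ on $V_K$.

\emph{Suppose that $\fa$ is not split.} Consider the weights of the rescaling torus which occur in the Pl\"ucker vector of $\fa$; there are at least two. Each vertex of their convex hull is the dimension vector of a split limit of $\fa$, so its vector $y$ satisfies \eqref{tight}. Hence $K$ is bipartite, and any two weights differ by a rational multiple of $\chi=(\pm n_i)_{i\in K}$, with signs given by the sides. Therefore $\fa$ is stable under the identity component of $\ker\chi$. If $|K|\ge3$, this subtorus acts on the $V_i$ by distinct characters, and $\fa$ would be split.

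So $K$ consists of two Galois-conjugate vertices, which we call $1$ and $2$. Let $X_i=\fa\cap V_i$, and let $Y_i\supsetneq X_i$ be the projection of $\fa$ to $V_i$. The subspaces $X_1\oplus Y_2$ and $Y_1\oplus X_2$ are abelian of half dimension. By Lemma \ref{key}, the $X_i$ and $Y_i$ are $\fm$-stable.

If $\Delta_K$ is of type A, then $V_1=W_1\otimes M_1$, $V_2=W_1^*\otimes M_2$ and $[V_1,V_2]=M_1\otimes M_2$, with $\dim M_1=\dim M_2$. Choose $x_1+x_2\in\fa$ with $x_1=w\otimes m\notin X_1$. As $\fa$ is abelian, $[x_1,Y_2]=[Y_1,x_2]$. The left side is $m\otimes M_2$, since $X_1$ is the centralizer of $Y_2$. The right side has the form $M_1\otimes M_2'$. Hence $\dim M_1=1$ and $\dim[V_K,V_K]=1$.

Otherwise $\Delta_K$ is D$_r$, $r\ge4$, with $K$ the two ends of the fork, or E$_6$, with $K$ a symmetric pair of nodes. The zero component between these nodes is not contained in the path joining them, so $d(K)=1$ by the proof of Lemma \ref{diagram}. Thus $X_i=0$ and $Y_i=V_i$. In other words, $\fa$ is the graph of an isomorphism $\varphi:V_1\to V_2$ satisfying
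$$
[x,\varphi x']=[x',\varphi x].
$$
The linear maps satisfying this identity form an $\fs$-module. The argument just given, applied to their graphs, shows that its nonzero elements are invertible. Over $\bar\Bbbk$ it is therefore one-dimensional, and $\varphi$ commutes with $\fs$. For E$_6$ this is impossible, as $V_1$ and $V_2$ have different lowest weights over $\fs$. For D$_r$ both are the standard module of $\sla_{r-1}$ and the bracket is $x\wedge x'$, so a nonzero scalar $\varphi$ violates the identity.
\end{proof}

\begin{example}
Take the real algebra $\mathfrak{su}(3,2)$ and a nilpotent with partition $[2^2,1]$. Its diagram is $0\,1\,1\,0$. Complex conjugation exchanges the two vertices, so $K=I$, and $\dim[V_K,V_K]=4$. A complex element $z$ as in the theorem acts by $1$ on one summand of $\g_1$ and by $-1$ on the other, so it is not real. Thus there is a complex abelian subspace of half dimension, but no real one.
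\end{example}

\section{Classical series}

For $\gl(m|n)$, normalize $H$ to have integer eigenvalues. Let $S'$ and $S''$ be the sums of its eigenspaces with even and with odd eigenvalues. Then $\g_1$ is the sum of its intersections with $\Hom(S',S'')$ and $\Hom(S'',S')$, and both are abelian. So \emph{every good grading of $\gl(m|n)$ is half-abelian}.

Let now $\g=\osp(S)$ be simple, where $S=S^+\oplus S^-$ with $S^+$ orthogonal and $S^-$ symplectic. Either summand may vanish, so types B, C, D are included. As a module, $\g$ is the super exterior square of $S$. The eigenvalues of $H$ on $S$ lie all in $\ZZ$ or all in $\frac12+\ZZ$. In the second case the same argument applies, with the isotropic subspaces $S'$, $S''$ given by the eigenvalues in $\pm\frac12+2\ZZ$. Such good gradings are again half-abelian.

Assume then that the eigenvalues are integers. Let $S_k$ be the eigenspaces, and put
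$$
s_k=\dim S_k,\qquad r_k=s_ks_{k+1},\qquad t_k=r_k-r_{k+1}+r_{k+2}-\cdots.
$$
Let $\pi\in\{0,1\}$ be the parity of $\dim S^+$, which is also that of $s_0$. Put $\eta=1$ if $S_1\cap S^+\ne0$, and $\eta=0$ otherwise. The next theorem extends the calculation made in \cite{EJK} for Dynkin gradings of Lie algebras.

\begin{theorem}\label{osp}
For a good grading of $\osp(S)$ with integer eigenvalues on $S$,
$$
\dim\g_1-2a(\g_1)=\min\bigl\{\,t_0,\ \ t_1+\pi(s_1-2\eta),\ \ t_0-2\eta(s_0-s_2)\,\bigr\}.
$$
\end{theorem}
\begin{proof}
We have $\g_1=\bigoplus_{k\ge0}R_k$, where $R_k=\Hom(S_k,S_{k+1})$. The bracket of $R_k$ with $R_{k+1}$ is composition, up to sign. On $R_0=S_1\otimes S_0$ it is
$$
[x\otimes w,x'\otimes w']=\pm(w,w')\,x\wedge x',
$$
and all other brackets vanish. Put $E_k=r_k+r_{k+2}+\cdots$. The nondegenerate form embeds $R_{k+1}\oplus R_{k+3}\oplus\cdots$ into the dual of $R_k\oplus R_{k+2}\oplus\cdots$, so $t_k=E_k-E_{k+1}\ge0$.

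If $s_1=\eta=1$, then $R_0$ is abelian, so $\g_1$ is a sum of two abelian subspaces of dimensions $E_0$ and $E_1$. Hence $t_0=0$, $t_1=s_0\ge\pi$ and $s_0-s_2=-t_2\le0$, and both sides of the formula vanish. We exclude this case from now on.

Fix a weight basis of $S$. For basis vectors, $x\wedge x'=0$ only when $x=x'\in S^+$. Consider abelian sets of root vectors in $R_0$ involving at most $u\ge1$ basis vectors of $S_1$. Each pair of mutually dual basis vectors of $S_0$ contributes at most $\max(u,2\eta)$ elements, and the self-dual basis vector, if present, contributes at most $\eta$. These bounds are attained together, so the largest size of such a set is
$$
\phi(u)=\frac{s_0-\pi}2\max(u,2\eta)+\pi\eta\quad(1\le u\le s_1),\qquad\phi(0)=0.
$$

Let $\fa$ be abelian and spanned by root vectors. Put $x_k=\dim(\fa\cap R_k)/r_k$, with $x_k=0$ if $r_k=0$. The maps in $\fa\cap R_{k+1}$ kill the images of those in $\fa\cap R_k$, so $x_k+x_{k+1}\le1$. Suppose that $\fa\cap R_0$ involves exactly $u$ basis vectors of $S_1$. The common kernel of $\fa\cap R_2$ has dimension at most $(1-x_2)s_2$, so $r_1x_1\le(s_1-u)(1-x_2)s_2$. Also
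$$
\sum_{k\ge2}r_kx_k=t_2x_2+\sum_{k\ge3}t_k(x_{k-1}+x_k)\le t_2x_2+E_3.
$$
Therefore $\sum_{k\ge1}r_kx_k\le\max(E_1-us_2,E_2)$. The first value is attained by $R_3\oplus R_5\oplus\cdots$ together with the maps in $R_1$ killing the $u$ vectors. The second is attained by $R_2\oplus R_4\oplus\cdots$. Thus
$$
a(\g_1)=\max_{0\le u\le s_1}\bigl(\phi(u)+\max(E_1-us_2,E_2)\bigr).
$$
The function $\phi$ is nondecreasing, convex for $u\ge1$, and linear if $\eta=0$. If $\eta=1$, then $\phi(1)=s_0$. As $E_1-s_1s_2=E_3\le E_2$, we obtain
$$
a(\g_1)=\max\{E_1,\ \phi(s_1)+E_2,\ E_1+\eta(s_0-s_2)\}.
$$
It remains to substitute this and $\dim\g_1=E_0+E_1$.
\end{proof}

We now vary the grading, keeping $e$ fixed. The good gradings are described in \cite{EK,H}; here is how to read them from \eqref{good}. Let $\lambda$ be the partition of $e$ on $S$, each part being marked as belonging to $S^+$ or $S^-$. Call a size $l$ \emph{free} if it occurs exactly twice in $\lambda$, both times in $S^+$ if $l$ is odd and both times in $S^-$ if $l$ is even.

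Decompose $S^\pm$ into irreducible $\sla_2$-modules on which $p$ is scalar. For two distinct summands, of dimensions $l,l'$ and with scalars $c,c'$, condition \eqref{good} reads $|c+c'|\le|l-l'|$. The square of a single summand gives $c=0$ if $l$ is even in $S^+$ or odd in $S^-$. Otherwise it gives $|c|\le1$, except that there is no condition for $l=1$. Nonzero scalars come in opposite pairs, so they occur only for free sizes. Hence the good gradings are given by scalars $\pm c_l$, with $c_l\ge0$ all in $\ZZ$ or all in $\frac12+\ZZ$, such that
$$
c_l=0\text{ unless $l$ is free},\qquad c_l\le1\text{ for }l>1,\qquad c_l+c_{l'}\le|l-l'|\text{ for }l\ne l'.
$$

Let $F$ be a set of free sizes, no two of them consecutive. Putting $c_l=1$ on $F$ and $c_l=0$ elsewhere defines a good grading $H_F$, and $H_\varnothing$ is the Dynkin grading. The eigenvalues of $H_F$ are those attached to the marked partition $\lambda^F$ obtained by replacing $l,l$ with $l+1,l-1$ for each $l\in F$; a part $0$ is dropped.

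\begin{corollary}\label{parts}
Say that a marked partition has property $\mathrm{(P)}$ if exactly two of its parts are even and at least one of them belongs to $S^+$. The grading $H_F$ is half-abelian if and only if $\lambda^F$ satisfies one of the following:
\begin{itemize}
\item[\rm(i)] every even part is smaller than every odd part;
\item[\rm(ii)] every odd part is smaller than every even part, and either $\dim S^+$ is even or $\mathrm{(P)}$ holds;
\item[\rm(iii)] $\mathrm{(P)}$ holds, and no odd part other than $1$ is smaller than an even part.
\end{itemize}
\end{corollary}
\begin{proof}
Let $m_l$ be the multiplicities in $\lambda^F$. Then $s_k=m_{k+1}+m_{k+3}+\cdots$ and
$$
t_k=m_{k+1}s_{k+1}+m_{k+3}s_{k+3}+\cdots.
$$
So $t_0$ counts the pairs formed by an odd part and a larger even part, and $t_2$ counts those among them whose odd part is not $1$. Similarly $t_1$ counts the pairs formed by an even part and a larger odd part. If $s_1=\eta=1$, we saw that $t_0=0$. Otherwise $s_1\ge2\eta$, with equality exactly when (P) holds or there are no even parts. The three numbers in Theorem \ref{osp} are $t_0$, $t_1+\pi(s_1-2\eta)$ and $t_2+m_1(s_1-2\eta)$, and the claim follows.
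\end{proof}

For $F=\varnothing$ and $\g$ a Lie algebra, this is the classification of \cite{EJK} in types B, C, D.

\begin{theorem}\label{best}
A nilpotent of $\osp(S)$ has a half-abelian good grading if and only if either all sizes in $\lambda$ are free, or some $\lambda^F$ satisfies one of the conditions of Corollary \ref{parts}.

For a Lie algebra of type $\mathrm B$, $\mathrm C$ or $\mathrm D$, let $\bar\lambda$ be obtained from $\lambda$ by deleting the parts of free sizes. Then such a grading exists exactly in the following cases:
\begin{itemize}
\item the Dynkin grading is half-abelian;
\item in $\bar\lambda$, every even part is smaller than every odd part;
\item the type is $\mathrm C$ or $\mathrm D$, and in $\bar\lambda$ every odd part is smaller than every even part.
\end{itemize}
\end{theorem}
\begin{proof}
A good grading with non-integer $c_l$ exists exactly when all sizes are free: one may then take all $c_l=\frac12$. Every other good grading is either some $H_F$ or has an integer $c_1=c\ge2$. In the latter case, denote by primes the numbers obtained after deleting the two parts equal to $1$. Every other size satisfies $l-c_l\ge c+1$, so $s'_k=s'_{k+2}$ for $0\le k<c$.

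Replace $c_1$ by any integer $b$ with $0\le b\le c$; the grading remains good. For $b\ge1$, the numbers $r_{b-1}$ and $r_b$ exceed their primed values by the same amount, and the other $r_k$ are unchanged. Hence $t_k=t'_k$ for $k<b$. For $b=0$ we have $t_1=t'_1$. So at $b=c$ the first number in Theorem \ref{osp} is the same as at $b=1$, and the second is the same as at $b=0$. The third is not smaller than the first, because $s_0\le s_2$. Thus one of the gradings with $b=0$ or $b=1$ is half-abelian if the given one is. This proves the first assertion.

In a Lie algebra all free sizes have the same parity, so every $F$ is allowed. If all sizes are free, the Dynkin grading has $\g_1=0$. The same is true if $\lambda^F$ has property (P) with $F\ne\varnothing$: the type is then B or D, where the even parts of $\lambda$ come in pairs, and $F$ creates at least one more. It remains to compare the order conditions in (i) and (ii) for $\lambda^F$ and for $\bar\lambda$. They pass from $\lambda^F$ to its subpartition $\bar\lambda$. Conversely, if one holds for $\bar\lambda$, let $F$ consist of the free sizes lying on the wrong side of some part of the opposite parity. Then it holds for $\lambda^F$.
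\end{proof}

\begin{example}
Let $\lambda=[4,3^2,2^2]$ in $\mathfrak{sp}_{14}$. The Dynkin grading has $\dim\g_1=14$ and $a(\g_1)=6$. The only other good grading has $\lambda^F=[4,3^3,1]$, with $\dim\g_1=10$ and $a(\g_1)=5$. So a change of grading can help even when no good grading has $\g_1=0$.
\end{example}

\section{Exceptional types}

Theorem \ref{rule} decides any given grading of an exceptional Lie algebra. Here we find when a change of grading helps. The good gradings of these algebras were classified in \cite{EK}; we derive directly the few facts that we need.

\begin{theorem}\label{excbest}
Suppose that the Dynkin grading of a nilpotent $e$ in an exceptional simple Lie algebra is not half-abelian. Then $e$ has a half-abelian good grading if and only if its orbit is $\mathrm A_4+\mathrm A_1$ in $\mathrm E_7$ or $\mathrm D_7(a_2)$ in $\mathrm E_8$.
\end{theorem}
\begin{proof}
A non-Dynkin good grading requires the centralizer of the $\sla_2$-triple to have nonzero centre. Compare the orbits without half-abelian $\g_1$ in \cite[Section 5]{EJK} with the centralizers in \cite[Section 13.1]{C}. This leaves the two orbits in the statement and the six in Table 2.

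In Table 2 we have $e=e'+e''$ in a subalgebra $\g'\oplus\sla_N$ of maximal rank. The partition of $e''$ has $b$ parts equal to $1$, and its other parts have one size $l\le3$. The centralizer of the triple in this subalgebra already has the type listed in \cite{C}, so it is the full centralizer. Hence $p\in\sla_N$ acts by a scalar $x$ on the blocks of size $l$ and by $x-c$ on the others, where $Nx=bc$. There is a summand of type $(l-1,c)$ in $\sla_N$, so $c$ is an integer with $|c|\le2$. The $\sla_N$-module $\g$ contains $\Lambda^q\CC^N$, with $q$ as in the table, so $qx=qbc/N$ is an integer. In every row this forces $c=0$, that is, $p=0$.

The orbit A$_4+{}$A$_1$ has partition $[5,2,1]$ in $\sla_8\subset\mathrm E_7=\sla_8\oplus\Lambda^4\CC^8$. Let $p$ act on the three blocks by $-\frac12,\frac12,\frac32$. The orbit D$_7(a_2)$ has partition $[9,5,1,1]$ in $\so_{16}\subset\mathrm E_8$, and $h$ has odd eigenvalues on the complementary half-spin module. Let $p$ act on the four blocks by $0,0,2,-2$. In both cases, every summand with $j$ odd has $|c|=1$. Every summand with $j$ even has either $c=0$, or $|c|=2$ and $j\ge4$. So these gradings are good and have $\g_1=0$.
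\end{proof}

\begin{theorem}\label{excsuper}
For every good grading of $D(2,1;\alpha)$, $G(3)$ or $F(4)$ one has $a(\g_1)=\lfloor\frac12\dim\g_1\rfloor$, with one exception. This is the Dynkin grading of $F(4)$ for the nilpotent with partitions $[3^2,1]$ in $\so_7$ and $[2]$ in $\sla_2$, where $\dim\g_1=6$ and $a(\g_1)=2$. In these algebras a nilpotent has a half-abelian good grading only if its Dynkin grading is half-abelian.
\end{theorem}
\begin{proof}
The even parts are $\sla_2\oplus\sla_2\oplus\sla_2$, $\mathrm G_2\oplus\sla_2$ and $\so_7\oplus\sla_2$. The centralizer of a triple in them has nonzero centre only for the partitions $[3^2,1]$ and $[5,1^2]$ of $\so_7$. For the first we have $c_3\le1$, and the eigenvalue $\frac32c_3$ of $p$ on the spin module must be an integer, so $p=0$. For the second, $c_1\le4$ and $\frac12c_1$ must be an integer, so $c_1\in\{0,2,4\}$. (The last two values do satisfy \eqref{good}, although \cite[Section 5]{H} lists only Dynkin gradings for $F(4)$.)

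Table 3 lists all the resulting gradings with $\g_1\ne0$. Each row gives roots of degree $1$ no two of which, equal or distinct, add up to a root. They span an abelian subspace. Its dimension is $\lfloor\frac12\dim\g_1\rfloor$, except in the row $(2,2,0;1)$.

In that row $\fs=\sla_2\oplus\so_3$ and $\g_1=V_1\oplus V_2$, with $n_1=4$ and $n_2=2$. The first vertex has a loop. The module $V_2$ is abelian, so it is joined to $V_1$ by nondegeneracy. Hence the core is the whole graph. The space $[V_1,V_2]$ is the degree $2$ part $\CC^2\otimes\CC^3$ of $\so_7$, on which $\fs$ acts faithfully. So $d(K)=1$, and Corollary \ref{goodcor} gives $a(\g_1)=2$.

Finally, both Dynkin gradings involving $[5,1^2]$ are half-abelian, which proves the last assertion.
\end{proof}

\section{Tables}

\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{l|l|l|l}
\multicolumn{4}{c}{\bf Table 1}\\
\multicolumn{4}{c}{Half-abelian Dynkin gradings with labels $0$ and $1$, given by the set $I$}\\
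\hline
$\g$&Core empty&Core minimal&Core a star\\
\hline
G$_2$&&$\{2\}$&$\{1\}$\\
F$_4$&&$\{1\}$&$\{2\}$, $\{1,3\}$\\
E$_6$&$\{1,6\}$, $\{3,5\}$, $\{1,2,3,5,6\}$&$\{2\}$&$\{4\}$, $\{2,3,5\}$\\
E$_7$&$\{2,3,7\}$&$\{1\}$&$\{3\}$, $\{4\}$, $\{6\}$, $\{1,4\}$, $\{4,6\}$\\
E$_8$&$\{3,6\}$, $\{1,4,6\}$&$\{8\}$&$\{3\}$, $\{4\}$, $\{7\}$, $\{4,6\}$, $\{6,8\}$, $\{1,4,6,7\}$
\end{tabular}

\bigskip

\begin{tabular}{l|l|l|l|l|c|l|c}
\multicolumn{8}{c}{\bf Table 2}\\
\multicolumn{8}{c}{Six orbits whose only good grading is the Dynkin grading}\\
\hline
$\g$&Orbit&Centralizer&$\g'$&$e'$&$N$&$e''$&$q$\\
\hline
E$_6$&A$_2+{}$A$_1$&A$_2+{}$T$_1$&2A$_2$&A$_2$&3&$[2,1]$&1\\
E$_7$&A$_2+{}$A$_1$&A$_3+{}$T$_1$&A$_2$&A$_2$&6&$[2,1^4]$&2\\
E$_8$&A$_3+{}$A$_2$&B$_2+{}$T$_1$&D$_5$&$[5,1^5]$&4&$[3,1]$&1\\
E$_8$&A$_4+{}$A$_1$&A$_2+{}$T$_1$&A$_4$&A$_4$&5&$[2,1^3]$&1\\
E$_8$&A$_4+2$A$_1$&A$_1+{}$T$_1$&A$_4$&A$_4$&5&$[2^2,1]$&1\\
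E$_8$&E$_6(a_1)+{}$A$_1$&T$_1$&E$_6$&E$_6(a_1)$&3&$[2,1]$&1
\end{tabular}
\end{center}

In Table 3 the roots of $D(2,1;\alpha)$ are $\pm2\delta_i$ and $\pm\delta_1\pm\delta_2\pm\delta_3$. Its gradings are given by the values of the $\delta_i$, up to renumbering. For the other two algebras, $\pm2\delta$ are the roots of $\sla_2$.

For $G(3)$ we put $\mu_{ij}=i\alpha_1+j\alpha_2$, with $\alpha_1$ short. The odd roots are $\mu\pm\delta$, where $\mu$ is zero or a short root, and we list the values of $(\alpha_1,\alpha_2;\delta)$. For $F(4)$ the symbol $({\pm}{\pm}{\pm}|{\pm})$ denotes the odd root $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3)\pm\delta$, an asterisk stands for both signs, and we list the values of $(\eps_1,\eps_2,\eps_3;\delta)$.

\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{l|l|c|l}
\multicolumn{4}{c}{\bf Table 3}\\
\multicolumn{4}{c}{Good gradings of the exceptional superalgebras with $\g_1\ne0$}\\
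\hline
$\g$&Grading&$\dim\g_1$&Roots of a largest abelian subspace\\
\hline
$D(2,1;\alpha)$&$(1,0,0)$&4&$\delta_1+\delta_2\pm\delta_3$\\
&$(1,1,1)$&3&$\delta_1+\delta_2-\delta_3$\\
\hline
$G(3)$&$(0,0;1)$&7&$\mu_{10}+\delta,\ \mu_{11}+\delta,\ \mu_{21}+\delta$\\
&$(0,1;0)$&8&$\mu_{21},\ \mu_{31},\ \mu_{21}\pm\delta$\\
&$(0,1;1)$&7&$\mu_{21},\ \mu_{31},\ \mu_{10}+\delta$\\
&$(1,0;0)$&6&$\mu_{10},\ \mu_{10}\pm\delta$\\
&$(1,0;1)$&4&$\mu_{10},\ \mu_{21}-\delta$\\
&$(0,2;1)$&5&$\mu_{11}-\delta,\ \mu_{21}-\delta$\\
&$(2,2;1)$&2&$\mu_{10}-\delta$\\
\hline
$F(4)$&$(0,0,0;1)$&8&$({+}{*}{*}|{+})$\\
&$(1,1,0;0)$&10&$\eps_1,\ \eps_1\pm\eps_3,\ ({+}{+}{*}|{+})$\\
&$(1,1,0;1)$&10&$\eps_1,\ \eps_1\pm\eps_3,\ ({+}{-}{*}|{+})$\\
&$(2,0,0;0)$&8&$({+}{*}{*}|{+})$\\
&$(2,1,1;0)$&8&$\eps_2,\ \eps_1-\eps_3,\ ({+}{+}{-}|{*})$\\
&$(2,1,1;1)$&7&$\eps_1-\eps_2,\ \eps_1-\eps_3,\ ({+}{+}{+}|{-})$\\
&$(2,2,0;1)$&6&$({+}{+}{*}|{-})$\\
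&$(4,2,0;0)$&4&$({+}{-}{*}|{+})$\\
&$(4,2,2;1)$&4&$({+}{+}{-}|{-}),\ ({+}{-}{+}|{-})$\\
&$(4,2,4;0)$&4&$({+}{+}{-}|{+}),\ ({-}{+}{+}|{+})$\\
&$(6,4,2;1)$&3&$({+}{-}{+}|{-})$
\end{tabular}
\end{center}

\end{document}
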